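\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a theorem of Gao]{A short proof of a theorem of Gao on $l^p$ norms of weighted mean matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A30; Secondary 26D15}
\keywords{Carleman's inequality, convexity, Hardy's inequality, weighted mean matrices}

\begin{abstract}
Gao's bound for the $l^p$ norm of a weighted mean matrix is derived from the convexity of $u^p$ at two points and a telescoping sum. We also shorten its application to a conjecture of Bennett, and in doing so enlarge the known range of Bennett's inequality for power weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $1<p<\infty$, and $l^p$ denotes the space of complex sequences ${\bf a}=(a_n)_{n\geq1}$ for which $\|{\bf a}\|_p=(\sum_n|a_n|^p)^{1/p}$ is finite. For an infinite matrix $A$, we write $\|A\|_{p,p}$ for the supremum of $\|A{\bf a}\|_p$ over the unit ball of $l^p$. Hardy's inequality \cite[Theorem 326]{HLP},
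\begin{equation*}
\sum_{n=1}^{\infty}\Big|\frac1n\sum_{k=1}^na_k\Big|^p\leq\Big(\frac p{p-1}\Big)^p\sum_{n=1}^{\infty}|a_n|^p,
\end{equation*}
bounds this norm for the matrix that forms arithmetic means. More generally, positive numbers $\lambda_1,\lambda_2,\ldots$ determine a weighted mean matrix $A$, which sends ${\bf a}$ to the sequence
\begin{equation}
\label{mean}
A_n=\frac1{\Lambda_n}\sum_{k=1}^n\lambda_ka_k,\qquad\text{where }\Lambda_n=\sum_{k=1}^n\lambda_k.
\end{equation}
Cartlidge \cite{Car} (see \cite[p.~416, Theorem C]{B87}) carried Hardy's inequality over to these matrices.

\begin{theorem}[Cartlidge]
\label{thm:car}
If $L=\sup_n(\Lambda_{n+1}/\lambda_{n+1}-\Lambda_n/\lambda_n)$ is less than $p$, then the matrix $A$ of \eqref{mean} satisfies $\|A\|_{p,p}\leq p/(p-L)$.
\end{theorem}

Our subject is the following sharper criterion, which is the main result of Gao's paper \cite[Theorem 1.2]{G10}.

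\begin{theorem}[Gao]
\label{thm:main}
Let $0<L<p$, and assume that
\begin{equation}
\label{cond}
\frac{\Lambda_{n+1}}{\lambda_{n+1}}\leq\frac{\Lambda_n}{\lambda_n}\Big(1-\frac{L\lambda_n}{p\Lambda_n}\Big)^{1-p}+\frac Lp\qquad(n\geq1).
\end{equation}
Then the matrix $A$ of \eqref{mean} satisfies $\|A\|_{p,p}\leq p/(p-L)$.
\end{theorem}

The binomial series of $(1-s)^{1-p}$ has positive coefficients, so for $0\leq s<1$ its sum is at least $1+(p-1)s+p(p-1)s^2/2$. Taking $s=L\lambda_n/(p\Lambda_n)$ gives, as in \cite{G10}, a form of the criterion that is easier to apply and still contains Theorem \ref{thm:car}.

\begin{cor}[Gao]
\label{cor}
The bound $\|A\|_{p,p}\leq p/(p-L)$ holds whenever $0<L<p$ and
\begin{equation*}
\frac{\Lambda_{n+1}}{\lambda_{n+1}}-\frac{\Lambda_n}{\lambda_n}\leq L+\Big(1-\frac1p\Big)\frac{L^2\lambda_n}{2\Lambda_n}\qquad(n\geq1).
\end{equation*}
\end{cor}

We know of three proofs of Theorem \ref{thm:main}, all due to Gao. The first \cite[Sections 3--4]{G10} follows Kaluza and Szeg\H{o} \cite{KS}. It applies H\"older's inequality to each row of $A$ with an auxiliary sequence, interchanges the order of summation, and then constructs the sequence recursively so that the column sums can be bounded. The second \cite[Section 5]{G10} passes to the adjoint, solves a minimization problem for each $n$, and controls a nonlinear recurrence by induction. The third \cite[Section 3]{G12} deduces the theorem from a more general criterion, which is itself obtained by means of an auxiliary sequence.

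In Section \ref{sec:proof} we prove Theorem \ref{thm:main} in a few lines from the definition of a convex function. The proof needs no auxiliary sequence, double sum, duality or optimization. The idea of summing an inequality between consecutive means is an old one. It underlies Elliott's proof of Hardy's inequality \cite{E} and Redheffer's recurrent inequalities \cite{R}, and Gao used it in \cite{G03} to prove Theorem \ref{thm:car}. The closest earlier argument is that of \cite[Section 2]{G13}, which arrives at a different criterion. What we add is a particular convex combination for which \eqref{cond} is exactly the condition required. Section \ref{sec:compare} makes the comparison precise.

The application of Theorem \ref{thm:main} in \cite{G10} concerns the inequality
\begin{equation}
\label{power}
\sum_{n=1}^{\infty}\Big|\frac{\sum_{k=1}^nk^{\alpha}a_k}{\sum_{k=1}^nk^{\alpha}}\Big|^p\leq\Big(\frac{(1+\alpha)p}{(1+\alpha)p-1}\Big)^p\sum_{n=1}^{\infty}|a_n|^p,
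\end{equation}
which Bennett \cite[pp.~40--41]{B96} stated without proof for $(1+\alpha)p>1$. Under this restriction, Gao \cite{G05} and Bennett \cite{B06} established it for $\alpha\leq0$ and for $\alpha\geq1$. For $0\leq\alpha\leq1$, it is proved in \cite{G10} when $p\geq2$, and by Gao and Zhao \cite{GZ} when $p\geq1.35$ or $\alpha\geq1/p$. In Section \ref{sec:appl} a single short computation covers all of these cases with $0\leq\alpha\leq1$, and replaces $1.35$ by $4/3$. Bennett's conjecture on the weighted Carleman inequality \cite[p.~829]{B06}, which Gao settled in \cite{G07,G10}, follows in the limit $p\to\infty$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Replacing $a_n$ by $|a_n|$, we may assume that $a_n\geq0$. Put $t=L/p$, $x_n=\Lambda_n/\lambda_n$ and $A_0=0$. Then $0<t<1=x_1\leq x_n$, and \eqref{cond} reads
\begin{equation}
\label{hyp}
x_{n+1}-t\leq(x_n-t)\Big(\frac{x_n}{x_n-t}\Big)^p.
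\end{equation}
By \eqref{mean} we have $x_nA_n=(x_n-1)A_{n-1}+a_n$. Division by $x_n-t$ turns this into a convex combination:
\begin{equation}
\label{comb}
\frac{x_nA_n}{x_n-t}=\frac{x_n-1}{x_n-t}\cdot A_{n-1}+\frac{1-t}{x_n-t}\cdot\frac{a_n}{1-t}.
\end{equation}
Hence, by \eqref{hyp} and the convexity of $u\mapsto u^p$ on $[0,\infty)$,
\begin{equation}
\label{step}
(x_{n+1}-t)A_n^p\leq(x_n-t)\Big(\frac{x_nA_n}{x_n-t}\Big)^p\leq(x_n-1)A_{n-1}^p+(1-t)^{1-p}a_n^p.
\end{equation}
Write $x_{n+1}-t=(x_{n+1}-1)+(1-t)$ and sum over $1\leq n\leq N$. The terms $(x_n-1)A_{n-1}^p$ telescope, leaving
\begin{equation*}
(x_{N+1}-1)A_N^p+(1-t)\sum_{n=1}^NA_n^p\leq(1-t)^{1-p}\sum_{n=1}^Na_n^p.
\end{equation*}
The first term is non-negative and $N$ is arbitrary, so $\|A\|_{p,p}\leq1/(1-t)=p/(p-L)$. \qed

\section{Convexity versus the earlier approaches}
\label{sec:compare}

The remarks of this section are not used elsewhere in the paper. We keep the notation of Section \ref{sec:proof}.

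The second inequality in \eqref{step} is an equality when $n=1$, and also when $a_n=(1-t)A_{n-1}$. Thus \eqref{cond} is necessary as well as sufficient for the inequality between the outer members of \eqref{step} to hold for all non-negative ${\bf a}$. The solution of $a_1=1$, $a_n=(1-t)A_{n-1}$ $(n\geq2)$ is the auxiliary sequence of \cite[Section 4]{G10}. Here it appears only as the case of equality, and the proof does not have to introduce it.

In \cite[Section 2]{G13}, Gao uses calculus to obtain an inequality between $A_n^p$, $A_{n-1}^p$ and $a_n^p$ with a free parameter $\mu_n$. He determines the $\mu_n$ by a nonlinear recurrence and bounds them from below by induction. As he observes, the resulting criterion is not comparable with \eqref{cond}. For $n\geq2$, our convexity step is the case $\mu_n=(1-t)^{p-1}(x_n-1)$ of his inequality. With this value the inequality can be read off from \eqref{comb}, and there is no recurrence left to study.

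The more general criterion of \cite[Theorem 3.1]{G12} also follows from two-point convexity. It replaces \eqref{cond} by the hypothesis that $s_n\leq1/(1-t)$ for all $n\geq1$, where
\begin{equation*}
s_n=\sum_{k=1}^n\frac{\lambda_k}{\Lambda_n}\prod_{i=k}^n\rho_i,\qquad\rho_i=\Big(\frac{x_{i+1}-t}{x_i}\Big)^{1/(p-1)}.
\end{equation*}
Set $s_0=1$, and average the points $A_{n-1}/s_{n-1}$ and $a_n$ with the weights $(x_n-1)s_{n-1}$ and $1$. These weights add up to $x_ns_n/\rho_n$, so convexity gives
\begin{equation*}
(x_{n+1}-t)s_n^{1-p}A_n^p=\Big(\frac{x_ns_n}{\rho_n}\Big)^{1-p}(x_nA_n)^p\leq(x_n-1)s_{n-1}^{1-p}A_{n-1}^p+a_n^p.
\end{equation*}
Summing as before, we find $(1-t)\sum_ns_n^{1-p}A_n^p\leq\sum_na_n^p$. Since $s_n^{1-p}\geq(1-t)^{p-1}$, this again yields $\|A\|_{p,p}\leq1/(1-t)$.

\section{Applications of Theorem \ref{thm:main}}
\label{sec:appl}

We turn to the weights $\lambda_n=n^{\alpha}$. Like \cite[Section 6]{G10}, we verify the hypothesis of Corollary \ref{cor}, but we do so without separating cases or quoting estimates for power sums.

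\begin{theorem}
\label{thm:power}
Let $0\leq\alpha\leq1$ and $1-1/p\geq\alpha(1-\alpha)$. Then \eqref{power} holds for every ${\bf a}\in l^p$. In particular, it holds for all $0\leq\alpha\leq1$ when $p\geq4/3$, and for $1/p\leq\alpha\leq1$ when $p>1$.
\end{theorem}

\begin{proof}
Put $L=1/(1+\alpha)$, $y_n=(1+\alpha)\Lambda_n/\lambda_n$ and $r_n=(n/(n+1))^{\alpha}$. Then $0<L<p$ and
\begin{equation}
\label{rec}
y_1=1+\alpha,\qquad y_{n+1}=1+\alpha+r_ny_n.
\end{equation}
With $m_n=n+(1+\alpha)/2$, we have the standard estimates
\begin{equation}
\label{rn}
\frac n{n+\alpha}\leq r_n\leq\frac{2n+1-\alpha}{2n+1+\alpha}=1-\frac{\alpha}{m_n}.
\end{equation}
The lower one is Bernoulli's inequality $(1+1/n)^{\alpha}\leq1+\alpha/n$. The upper one is the case $u=1/(2n+1)$ of $g(\alpha u)\leq\alpha g(u)$, where $g(u)=\log\frac{1+u}{1-u}$ is convex on $[0,1)$ and $g(0)=0$.

By induction, \eqref{rec} and the lower estimate give $y_n\geq n+\alpha$, that is, $m_n-y_n\leq(1-\alpha)/2$. Using the upper estimate, and then $1-v\leq1/v-1$ for $v>0$, we obtain
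\begin{equation*}
y_{n+1}-y_n-1\leq\alpha\Big(1-\frac{y_n}{m_n}\Big)\leq\alpha\Big(\frac{m_n}{y_n}-1\Big)\leq\frac{\alpha(1-\alpha)}{2y_n}\leq\frac{1-1/p}{2y_n}.
\end{equation*}
Since $Ly_n=\Lambda_n/\lambda_n$, multiplication by $L$ gives the hypothesis of Corollary \ref{cor}, and \eqref{power} follows. The two special cases come from $\alpha(1-\alpha)\leq1/4$ and $\alpha(1-\alpha)\leq1-\alpha$.
\end{proof}

We finish with Bennett's conjecture, which we deduce by the same limiting argument as in \cite{G10}.

\begin{theorem}[Gao]
Let $\alpha>-1$ and $\lambda_k=k^{\alpha}$. Every convergent series $\sum a_n$ of non-negative terms satisfies
\begin{equation*}
\sum_{n=1}^{\infty}\prod_{k=1}^na_k^{\lambda_k/\Lambda_n}\leq e^{1/(1+\alpha)}\sum_{n=1}^{\infty}a_n.
\end{equation*}
\end{theorem}

\begin{proof}
Inequality \eqref{power} holds for all large $p$. For $0<\alpha<1$, the range that was open before Gao's work, this is Theorem \ref{thm:power}. For the other values of $\alpha$ it is the result of \cite{G05,B06} quoted in Section \ref{sec:intro}. Let $L=1/(1+\alpha)$. The arithmetic-geometric mean inequality and \eqref{power}, applied to $(a_k^{1/p})$, give
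\begin{equation*}
\sum_{n=1}^{\infty}\prod_{k=1}^na_k^{\lambda_k/\Lambda_n}\leq\sum_{n=1}^{\infty}\Big(\sum_{k=1}^n\frac{\lambda_k}{\Lambda_n}a_k^{1/p}\Big)^p\leq\Big(1-\frac Lp\Big)^{-p}\sum_{n=1}^{\infty}a_n.
\end{equation*}
Now let $p\to\infty$.
\end{proof}

\end{document}
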